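\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\TCR}{\mathrm{TCR}}
\newcommand{\ColPairs}{\mathrm{ColPairs}}
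\newcommand{\NonCol}{\mathrm{NonCol}}

\title{Symmetric graphs with complete quotients:\\
a short proof by characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the vertices of a $G$-symmetric graph be partitioned, $G$-invariantly,
into $b+1$ parts of size $v$, any two of which are joined by an edge.
Suppose that the stabiliser of a part is $2$-transitive on that part, and
that the subgraph induced on two parts has isolated vertices. Gardiner and
Praeger determined all such graphs with $v\ge b$. We give a short proof of
their theorem. The stabiliser of a part has the same permutation character
on the vertices of that part as on the set of the other parts. Restricting
this character to the stabiliser of two parts identifies both the vertices
and the edges of the graphs arising from flags of $3$-designs, by one
argument valid for all the designs.
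\end{abstract}

\section{Introduction}\label{sec-intro}

A finite graph $\Ga$ is \emph{$G$-symmetric}, where $G\le\Aut\,\Ga$, if $G$
is transitive both on vertices and on \emph{arcs}, that is, on ordered pairs
of adjacent vertices. A $G$-invariant partition $\B$ of the vertex set $V$
gives a \emph{quotient} $\Ga_\B$: its vertices are the parts, and two parts
are adjacent if an edge of $\Ga$ runs between them. We always assume that
$\Ga_\B$ has an edge.

Gardiner and Praeger \cite{GP1} proposed studying the triple $(\Ga,G,\B)$
through a design $\D(B)$ carried by a part $B$. In \cite[Theorem 1.1]{GP}
they classified the triples in which $\Ga_\B$ is complete, the stabiliser of
$B$ is $2$-transitive on $B$, the blocks of $\D(B)$ are proper subsets of
$B$, and $\D(B)$ has at least as many points as blocks. The examples include
the cross ratio graphs studied in \cite{GPZ}. Zhou \cite[Theorem 3.19]{Z02}
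obtained by another approach the examples in which each block omits just one
point, and these form one case of a larger classification completed in
\cite{CFZ}. His flag graph construction \cite{Z03} has since been applied to
other families with complete quotients; see, for instance, \cite{FZZ}. We
know of no second proof of the whole theorem.

The proof in \cite{GP} finds the $2$-transitive groups with two suitable
inequivalent actions, and then their transitive extensions. It determines
orbits on flags design by design, using in one case the character table of
$M_{22}$. It takes the projective line case from \cite{GPZ}, and it runs
separately through the graphs in which the edges between two parts form a
matching and those in which they do not. Here the first two steps are
replaced by inner products of permutation characters
(Section~\ref{sec-flags}), the projective line case is proved directly
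(Lemma~\ref{lem-cr}), and matchings need no separate treatment.

Like \cite{GP}, we rely on the classification of finite simple groups. We
use it only through the list of $3$-transitive groups
(Theorem~\ref{thm-list}). Some such input is to be expected, since the
theorem implies the list of $4$-transitive groups (Remark~\ref{rem-end}).
Otherwise we assume only elementary facts about characters and designs, and
the standard descriptions of the groups in the list. No result of \cite{GP}
or \cite{GPZ} is used.

The examples, and the plan of naming vertices by pairs or by flags, are due
to Gardiner and Praeger. It is classical that an automorphism group of a
symmetric design has equal characters on points and on blocks \cite{Dem}.
Comparing constituents of this character on a stabiliser is also an old
device in the study of $2$-transitive symmetric designs; for that subject
see \cite{C72,K69,K75}. Our contribution is its use in
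Section~\ref{sec-flags}, where the unknown design is compared with a known
one.

\subsection{Notation and parameters}\label{sub-basic}

Let $\Ga_\B=K_{b+1}$, and write $\B=\{B_i : i\in X\}$ with
$X=\{0,1,\dots,b\}$. As $G$ is transitive on arcs, no edge lies inside a
part, and $G$ acts $2$-transitively on $X$. We write $G(i)$, $G(i,j)$,
$G(i,j,l)$ for the subgroups fixing each of the named points of $X$. For
$x\in B_i$ and $j\ne i$, put
\[
N(x)=\{l\in X : x \text{ has a neighbour in } B_l\},\qquad
B_{ij}=\{y\in B_i : j\in N(y)\}.
\]
The design $\D(B_i)$ has point set $B_i$ and the $b$ blocks $B_{ij}$. The
numbers
\[
v=|B_i|,\qquad r=|N(x)|,\qquad k=|B_{ij}|
\]
do not depend on the choices made. Neither does the number $t$ of neighbours
in $B_j$ of a vertex of $B_{ij}$. The valency of $\Ga$ is $s=rt$, and
counting the incidences of $\D(B_i)$ gives $vr=bk$. The arcs from $B_i$ to
$B_j$ form a single $G(i,j)$-orbit in $B_{ij}\times B_{ji}$, and this orbit
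determines $\Ga$.

\subsection{Main result}

The tables below use the following conventions.
\begin{itemize}
\item $c\cdot\Delta$ is the disjoint union of $c$ copies of a graph $\Delta$.
\item The graphs $\CR$ and $\TCR$, and the integer $n(d)$, are defined in
Subsection~\ref{sub-cr}. The $*$-transform is defined in
Subsection~\ref{sub-star}.
\item A \emph{flag} $i\beta$ of a design is a point $i$ together with a block
$\beta$ containing it. Four points are \emph{collinear} if some block
contains them all.
\item $\AG_h(m,2)$ is the design of points and $h$-dimensional affine
subspaces of $\GF(2)^m$, and $\D(M_{11})$ is the $3$-$(12,6,2)$ design
admitting $M_{11}$.
\end{itemize}

\begin{theorem}[Gardiner and Praeger]\label{main}
Let $\Ga$ be a $G$-symmetric graph with a $G$-invariant partition
$\B=\{B_i:i\in X\}$ such that $\Ga_\B=K_{b+1}$. Assume that $G(i)$ is
$2$-transitive on $B_i$ and that $k<v$. Then either {\rm (a)} $v<b$; or
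$v=b$, $r=k$, $G\le\Sym(X)$, and one of the following holds, with $G$ acting
coordinate-wise on $V$.
\begin{description}
\item[(b)] $V$ is the set of ordered pairs $ij$ of distinct points of $X$,
the part $B_i$ consists of the pairs with first entry $i$, and $\Ga,G,t$ are
given by a line of Table~$\ref{tab-pairs}$. In line $1$ we have $k=1$, and
otherwise $k=v-1$.
\item[(c)] $V$ is the set of flags of a design $\D'$ on $X$ with
$G\le\Aut(\D')$, the part $B_i$ consists of the flags $i\beta$ on $i$, and
$\Ga,G,\D',t$ are given by a line of Table~$\ref{tab-flags}$.
\end{description}
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{lllll}
Line & $\Ga$ & Edges $\{ij,i'j'\}$ & $t$ & Conditions\\ \hline
1 & $\binom{v+1}{2}\cdot K_2$ & $i'j'=ji$ & $1$ & $G$ $3$-transitive\\
2 & $(v+1)\cdot K_v$ & $j=j'$ & $1$ & $G$ $3$-transitive\\
3 & $*$-transform of line 2 & $i,j,i',j'$ distinct & $v-2$ &
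 $G=S_{v+1}$ ($v\ge4$), $A_{v+1}$ ($v\ge5$),\\
 & & & & or $M_{v+1}$ ($v+1=11,12,23,24$)\\
4 & $\CR(v;d,e)$ or & Definition~\ref{def-cr} & $n(d)/e$ &
 $G\le\PGaL(2,v)$ $3$-transitive;\\
 & $\TCR(v;d,e)$ & & & $d$ has $t$ images under $G(\infty,0,1)$\\
5 & $\ColPairs(\D')$ & distinct, collinear & $t_1$ &
 Table~\ref{tab-designs}, lines 1--3\\
6 & $\NonCol(\D')$ & distinct, not collinear & $t_2$ &
 Table~\ref{tab-designs}, lines 1--3\\ \hline
\end{tabular}
\caption{The graphs on pairs}\label{tab-pairs}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{llllll}
Line & $\Ga$ & Edges $\{i\beta,j\gamma\}$, $i\ne j$ & $k$ & $t$ &
 Lines of Table~\ref{tab-designs}\\ \hline
1 & $b'\cdot K_{k'}$ & $\beta=\gamma$ & $k'-1$ & $1$ & 2, 3, 4\\
2 & $(b'/2)\cdot K_{k',k'}$ & $\beta\cap\gamma=\emptyset$ & $k'$ & $1$ & 3, 4\\
3 & $*$-transform of line 1 & $i\in\gamma$, $j\in\beta$, $\beta\ne\gamma$ &
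 $k'-1$ & $k'-2$ & 2, 3, 4\\
4 & $*$-transform of line 2 & $i\notin\gamma$, $j\notin\beta$,
 $\beta\cap\gamma\ne\emptyset$ & $k'$ & $k'-1$ & 3, 4\\
5 & $\Ga_1(M_{22})$ & $\beta\cap\gamma=\emptyset$ & $16$ & $6$ & 2\\
6 & $\Ga_2(M_{22})$ & $i\notin\gamma$, $j\notin\beta$,
 $|\beta\cap\gamma|=2$ & $16$ & $10$ & 2\\ \hline
\end{tabular}
\caption{The graphs on flags}\label{tab-flags}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{lllllllll}
Line & $\D'$ & $v+1$ & $k'$ & $\lambda$ & $G$ & $t_1$ & $t_2$ & $b'$\\ \hline
1 & $\AG_2(m,2)$ & $2^m$ & $4$ & $1$ & $\AGL(m,2)$ ($m\ge3$), & $1$ &
 $2^m-4$ & \\
 & & & & & or $Z_2^4\cdot A_7$ ($m=4$) & & & \\
2 & $S(3,6,22)$ & $22$ & $6$ & $1$ & $M_{22}$ or $\Aut(M_{22})$ & $3$ &
 $16$ & $77$\\
3 & $\D(M_{11})$ & $12$ & $6$ & $2$ & $M_{11}$ & $6$ & $3$ & $22$\\
4 & $\AG_{m-1}(m,2)$ & $2^m$ & $2^{m-1}$ & $2^{m-2}-1$ & as in line 1 & & &
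 $2^{m+1}-2$\\ \hline
\end{tabular}
\caption{The $3$-$(v+1,k',\lambda)$ designs $\D'$, with $b'$ blocks, and
their groups}\label{tab-designs}
\end{table}

The lines are numbered as in \cite{GP}. We have corrected two slips in the
tables of its arXiv version, where our $e$ and $n(d)$ are called $s$ and
$s(d)$. First, the cross ratio line there has third parameter $s(d)$ and
$t=s/s(d)$. The intended values, which appear in the proof of
\cite[Proposition 5.1]{GP}, are $s$ and $t=s(d)/s$. Second, the relation
$k'=k+1$, stated there for lines 3--6 of our Table~\ref{tab-flags}, holds in
lines 1 and 3 only.

Section~\ref{sec-ex} describes the graphs and groups.
Section~\ref{sec-char} proves the equality of characters on which the
argument rests. Part (b) is then obtained in Section~\ref{sec-pairs}, and
part (c) in Section~\ref{sec-flags}.

\section{Examples and constructions}\label{sec-ex}

\subsection{Cross ratio graphs}\label{sub-cr}

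Let $q=p^n\ge3$ with $p$ prime, and let $X=\GF(q)\cup\{\infty\}$. Put
$L=\PSL(2,q)$, and let $\sigma:z\mapsto z^p$ and $\delta:z\mapsto\omega z$,
where $\omega$ is a primitive element. Using bars for images modulo $L$, we
have
\[
\PGaL(2,q)/L=\la\bar\delta\ra\times\la\bar\sigma\ra
\cong Z_{\gcd(2,q-1)}\times Z_n .
\]
The stabiliser of $\infty,0,1$ in $\PGaL(2,q)$ is $\la\sigma\ra$. For
$d\in\GF(q)\setminus\{0,1\}$, let $n(d)$ be the degree of $d$ over $\GF(p)$.
The map $\tau:z\mapsto(z-d)/(z-1)$ interchanges the pairs $\infty0$ and
$1d$, and lies in $L$ exactly when $d-1$ is a square.

\begin{definition}[\cite{GP,GPZ}]\label{def-cr}
Let $e$ divide $n(d)$. The graph $\CR(q;d,e)$ has as vertices the ordered
pairs of distinct points of $X$, and as arcs the images of $(\infty0,1d)$
under $\PGL(2,q)\la\sigma^e\ra$. If $q$ is odd, $e$ is even and $d-1$ is a
square, then $\TCR(q;d,e)$ is defined in the same way from the group
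$\mathrm{M}(e/2,q)=\la L,\sigma^{e/2}\delta\ra$. Both graphs are undirected,
because both groups contain $\tau$.
\end{definition}

The next lemma is essentially in \cite{GPZ}. We prove it by enlarging $G$
until it contains the whole stabiliser of an arc.

\begin{lemma}\label{lem-cr}
Let $G$ be $3$-transitive on $X$, with $L\le G\le\PGaL(2,q)$. Let $\Ga$ be a
$G$-symmetric graph on the ordered pairs of distinct points, having the arc
$(\infty0,1d)$ with $d\notin\{\infty,0,1\}$. Then $\Ga$ is $\CR(q;d,e)$ or
$\TCR(q;d,e)$ for some divisor $e$ of $n(d)$, and $t=n(d)/e$.
\end{lemma}

\begin{proof}
The stabiliser of the given arc in $\PGaL(2,q)$ is $S=\la\sigma^{n(d)}\ra$.
Since $\PGaL(2,q)/L$ is abelian, $G$ is normal in $\PGaL(2,q)$. So $G^+=SG$
is a group, and the arc has the same orbit under $G^+$ as under $G$. Write
$G^+\cap\la\sigma\ra=\la\sigma^e\ra$ with $e\mid n$. This subgroup contains
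$S$, so $e\mid n(d)$, and $t=|d^{\la\sigma^e\ra}|=n(d)/e$. If $G^+$ contains
$\PGL(2,q)$, then $G^+=\PGL(2,q)\la\sigma^e\ra$ and $\Ga=\CR(q;d,e)$.

Otherwise $q$ is odd and $\bar\delta\notin G^+/L$, so $G^+/L$ projects
injectively into $\la\bar\sigma\ra$. It is therefore generated by
$\bar\sigma^h$ or by $\bar\sigma^h\bar\delta$, for some $h\mid n$. In the
first case the stabiliser of $\infty,0$ would preserve the set of non-zero
squares, contrary to $3$-transitivity. So the generator is
$\bar\sigma^h\bar\delta$, and $n/h$ is even because $\bar\delta$ is not a
power of it. Hence $e=2h$ and $G^+=\mathrm{M}(e/2,q)$. Finally, some
$g\in G$ reverses the given arc, so
$\tau\in Sg\cap\PGL(2,q)\subseteq G^+\cap\PGL(2,q)=L$. Thus $d-1$ is a
square and $\Ga=\TCR(q;d,e)$.
\end{proof}

\subsection{The $3$-transitive groups and their designs}

The following list is a well-known consequence of the classification of
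finite $2$-transitive groups; see \cite{C81} and \cite[Appendix 1]{L}, or
the explicit statement in \cite{Ab}.

\begin{theorem}\label{thm-list}
A $3$-transitive group $G$ of finite degree $v+1\ge4$ is of one of these
types.
\begin{description}
\item[(I)] A $4$-transitive group $S_{v+1}$ $(v\ge4)$, $A_{v+1}$ $(v\ge5)$,
or $M_{v+1}$ $(v+1=11,12,23,24)$.
\item[(II)] A group with $\PSL(2,v)\le G\le\PGaL(2,v)$, acting on the
projective line.
\item[(III)] A group of Table~$\ref{tab-designs}$, acting on the points of
the corresponding designs.
\end{description}
\end{theorem}

Each group of type (III) occurs in exactly one of lines 1--3 of
Table~\ref{tab-designs}, and in exactly one of lines 2--4. The parameters in
lines 2--4 show that
\begin{equation}\label{eq-design}
\begin{array}{l}
\text{each point lies in $v$ blocks, any two points lie in $k'-1$ blocks,}\\
\text{and distinct blocks meet in $0$ or $\lambda+1$ points.}
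\end{array}
\end{equation}
The last statement holds because the blocks through a point, with that point
deleted, form a symmetric $2$-$(v,k'-1,\lambda)$ design.

\begin{lemma}\label{lem-rank}
Let $G$ and $\D'$ be as in one of lines $1$--$3$ of
Table~$\ref{tab-designs}$. The stabiliser of three points has exactly two
orbits on the other points: the $t_1$ points collinear with the three, and
the $t_2$ points that are not.
\end{lemma}

\begin{proof}
The two sets are invariant and have the tabulated sizes. (In line 3, the two
blocks through three points have no further common point, by
\eqref{eq-design}.) So it is enough to see that there are at most two
orbits.

For $\AGL(m,2)$, this follows from the transitivity of $\GL(m,2)$ on
linearly independent triples. In $Z_2^4\cdot A_7$, the stabiliser of three
points, one of them $0$, has order $12$. A non-identity element of it that
fixed one of the $12$ points outside their plane would be a transvection.
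But $A_7$ has $105$ involutions, all conjugate, so it would then contain all
$15\cdot7=105$ transvections, and these generate $\GL(4,2)$. Hence the
stabiliser is regular on those $12$ points.

In line 2, a point stabiliser contains $\PSL(3,4)$ acting on $\PG(2,4)$. Up
to rescaling the third vector, $\SL(3,4)$ carries any basis to any other, so
it is transitive on ordered triangles and on ordered triples of points of a
line. In line 3, the stabiliser of two points is $A_5$ \cite{Atlas}. Its
subgroups of order $6$ are all conjugate, so it acts on the other ten points
as on the $2$-subsets of a $5$-set, with rank $3$.
\end{proof}

\subsection{The $*$-transform}\label{sub-star}

The \emph{$*$-transform} \cite{GP} of $\Ga$ is obtained by interchanging
edges and non-edges between $B_{ij}$ and $B_{ji}$, for all $i\ne j$. Applied
to line 2 of Table~\ref{tab-pairs}, and to lines 1 and 2 of
Table~\ref{tab-flags}, this definition gives at once the edge rules shown
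for their transforms. We need only those rules.

\section{Imprimitive symmetric graphs with $v\ge b$}\label{sec-char}

For a finite group acting on a finite set $Y$, let $\pi_Y$ be the
permutation character. The number of orbits on $Y\times Z$ is
$\la\pi_Y,\pi_Z\ra$. In particular, $\la\pi_Y,1\ra$ counts the orbits on
$Y$. A transitive action has rank $2$ (that is, is $2$-transitive) or rank
$3$ exactly when $\pi_Y-1$ is, respectively, irreducible or a sum of two
distinct irreducible characters.

The first lemma is a version of Fisher's inequality.

\begin{lemma}\label{lem-fisher}
Let a group $H$ act $2$-transitively on $Y$, and also act on a non-empty set
$Z$ with $|Z|\le|Y|$. If there is an $H$-equivariant map $f$ from $Z$ to the
non-empty proper subsets of $Y$, then $\pi_Z=\pi_Y$.
\end{lemma}

\begin{proof}
Write $\pi_Y=1+\chi$, and let $Z_0$ be an orbit in $Z$. The pairs $(y,z)$
with $y\in f(z)$ form a non-empty proper invariant subset of $Y\times Z_0$,
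so $\la1+\chi,\pi_{Z_0}\ra\ge2$. Therefore $\pi_{Z_0}$ contains the
irreducible character $\chi$ as well as $1$. Comparing degrees gives $Z_0=Z$
and $\pi_Z=1+\chi$.
\end{proof}

From now on $(\Ga,G,\B)$ satisfies the hypotheses of Theorem~\ref{main}, and
$v\ge b$.

\begin{proposition}\label{prop-char}
The group $G(i)$ has the same permutation character on $B_i$ as on
$X\setminus\{i\}$. Consequently $v=b$, $r=k$, and $G$ is faithful and
$3$-transitive on $X$. For $j\ne i$, the orbits of $G(i,j)$ on $B_i$ are
$B_{ij}$ and $B_i\setminus B_{ij}$.
\end{proposition}

\begin{proof}
Since $0<k<v$, Lemma~\ref{lem-fisher} applies with $Y=B_i$,
$Z=X\setminus\{i\}$ and $f(j)=B_{ij}$. So the characters agree, $v=b$ and
$r=k$. Being $2$-transitive and being faithful can both be read from the
character. Thus $G(i)$ is $2$-transitive on $X\setminus\{i\}$, and an
element acting trivially on $X$ acts trivially on every part. Lastly,
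$G(i,j)$ has two orbits on $X\setminus\{i\}$, and hence two on $B_i$.
\end{proof}

\section{$\D(B)$ degenerate: $k=1$ or $k=v-1$}\label{sec-pairs}

\begin{proposition}\label{prop-pairs}
If $k=1$ or $k=v-1$, then Theorem~$\ref{main}$~{\rm (b)} holds.
\end{proposition}

\begin{proof}
Recall that $|N(x)|=r=k$. Label $x\in B_i$ by $ij$, where $N(x)=\{j\}$ if
$k=1$, and $N(x)=X\setminus\{i,j\}$ otherwise. This is a $G$-equivariant map
from $V$ to the ordered pairs of distinct points. It is onto by
$2$-transitivity, and so is bijective, both sets having $v(v+1)$ elements.

If $k=1$, a neighbour $y$ of $ij$ lies in $B_j$ and has $N(y)=\{i\}$. Hence
$y=ji$, which is line 1 of Table~\ref{tab-pairs}.

Now let $k=v-1\ge2$, and take an arc $(ij,i'j')$. Then $i'\notin\{i,j\}$ and
$i\notin\{i',j'\}$. If $j=j'$, then $3$-transitivity gives line 2. Otherwise
the four points are distinct, and the neighbours of $ij$ in $B_{i'}$ are the
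vertices $i'l$ with $l$ in the $G(i,j,i')$-orbit of $j'$. Apply
Theorem~\ref{thm-list}. For type (I), this orbit is $X\setminus\{i,j,i'\}$,
giving line 3. For type (II), we may take $(i,j,i')=(\infty,0,1)$, and
Lemma~\ref{lem-cr} gives line 4. For type (III), Lemma~\ref{lem-rank} gives
line 5 or line 6.
\end{proof}

\section{$\D(B)$ non-degenerate: $2\le k\le v-2$}\label{sec-flags}

In this section $2\le k\le v-2$. Fix distinct points $i,j\in X$. Put
$H=G(i)$ and $K=G(i,j)$, and let $\theta$ be the character of $H$ on
$X\setminus\{i\}$, which is also its character on $B_i$.

\begin{lemma}\label{lem-type}
The group $G$ is of type {\rm (III)}.
\end{lemma}

\begin{proof}
The two orbits of $K$ on $B_i$ have lengths $k$ and $v-k$, so $K$ fixes no
vertex of $B_i$. For type (I), we have $\theta|_K=1+1+\psi$ with $\psi$
irreducible, so one of the two orbits has character $1$, a contradiction.
For type (II), take $(i,j)=(\infty,0)$. The maps $z\mapsto a^2z$, $a\ne0$,
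form a cyclic normal subgroup of $K$, which is non-trivial as $v\ge4$. A
generator $g$ has $\theta(g)=1$. So this subgroup fixes a unique vertex of
$B_i$, and $K$ fixes that vertex, again a contradiction.
\end{proof}

Let $\D'$ be the design belonging to $G$ in lines 2--4 of
Table~\ref{tab-designs}. Let $F_i$ be the set of its $v$ flags on $i$, and
put $F_{ij}=\{i\beta\in F_i:j\in\beta\}$, a set of size $k'-1$.
Lemma~\ref{lem-fisher}, with $Y=X\setminus\{i\}$, $Z=F_i$ and
$f(i\beta)=\beta\setminus\{i\}$, shows that $H$ has character $\theta$ on
$F_i$ too. Call the six $K$-invariant sets
\[
B_{ij},\quad B_i\setminus B_{ij},\qquad B_{ji},\quad B_j\setminus B_{ji},
\qquad F_{ij},\quad F_i\setminus F_{ij}
\]
the \emph{cells}. Each has at least two elements.

\begin{lemma}\label{lem-cells}
We have $\{k,v-k\}=\{k'-1,v+1-k'\}$, and these two numbers are different. If
$Y$ and $Z$ are cells, then $K$ has two orbits on $Y\times Z$ when
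$|Y|=|Z|$, and one orbit when $|Y|\ne|Z|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-rank}, $K$ has rank $3$ on $X\setminus\{i,j\}$. Its
character there is $1+\psi_1+\psi_2$, with $\psi_1,\psi_2$ distinct,
irreducible and non-trivial. So on $X\setminus\{i\}$ and $X\setminus\{j\}$,
and therefore on each of $B_i$, $B_j$ and $F_i$, it has character
$1+1+\psi_1+\psi_2$. The character of a cell contains $1$ and has degree at
least $2$. Hence in each of the three sets, one cell has character
$1+\psi_1$ and the other has character $1+\psi_2$. The two degrees differ,
since their sum $v$ is odd. It remains to note that
$\la1+\psi_a,1+\psi_c\ra$ is $2$ if $a=c$, and $1$ otherwise.
\end{proof}

The case of unequal sizes will identify the vertices, and the case of equal
sizes will identify the edges.

\begin{proposition}\label{prop-vertices}
The vertices can be identified $G$-equivariantly with the flags of $\D'$, so
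that $B_l$ is the set of flags on $l$ for each $l\in X$, and either
\begin{description}
\item[(i)] $k=k'-1$, and $N(l\beta)=\beta\setminus\{l\}$ for every flag
$l\beta$; or
\item[(ii)] $k=v+1-k'$, and $N(l\beta)=X\setminus\beta$ for every flag
$l\beta$.
\end{description}
\end{proposition}

\begin{proof}
For $x\in B_l$, let $M(x)$ be $N(x)$ if $k=k'-1$, and
$X\setminus(N(x)\cup\{l\})$ otherwise. By Lemma~\ref{lem-cells} and the
equality $r=k$, both $M(x)$ and the cell $Y=\{x\in B_i:j\in M(x)\}$ have
size $k'-1$. The cell $Z=F_i\setminus F_{ij}$ has the other size, so $K$ is
transitive on $Y\times Z$.

Suppose that $(x,i\beta)\in B_i\times F_i$ and $M(x)\not\subseteq\beta$. An
element of $H$ sending a point of $M(x)\setminus\beta$ to $j$ carries this
pair into $Y\times Z$. Thus all such pairs lie in one $H$-orbit. But $H$ has
$\la\theta,\theta\ra=2$ orbits on $B_i\times F_i$. So some pair has
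$M(x)\subseteq\beta$, and then $\beta=M(x)\cup\{i\}$ by comparing sizes.

By transitivity on $V$, the set $\beta(x)=M(x)\cup\{l\}$ is a block for
every $l\in X$ and $x\in B_l$. The map sending $x\in B_l$ to the flag
$l\beta(x)$ is $G$-equivariant. It is onto, since $G$ is transitive on $X$
and $H$ is transitive on $F_i$. As there are $v(v+1)$ vertices and $v(v+1)$
flags, it is a bijection.
\end{proof}

\begin{proposition}\label{prop-edges}
If $2\le k\le v-2$, then Theorem~$\ref{main}$~{\rm (c)} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-cells}, $K$ has exactly two orbits on
$B_{ij}\times B_{ji}$, and one of them is the set of arcs from $B_i$ to
$B_j$. To find these orbits, we need only split $B_{ij}\times B_{ji}$ into
two non-empty invariant sets. Consider its elements $(i\beta,j\gamma)$ in
the two cases of Proposition~\ref{prop-vertices}.

In case (i), $\beta$ and $\gamma$ range over the $k'-1$ blocks containing
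$i$ and $j$. The orbits are given by $\beta=\gamma$ and by
$\beta\ne\gamma$, with $t=1$ and $t=k'-2$ respectively. These are lines 1
and 3 of Table~\ref{tab-flags}.

In case (ii), $j\notin\beta$ and $i\notin\gamma$. Fix $\beta$. By
\eqref{eq-design}, each of the $k'-1$ points of $\beta\setminus\{i\}$ lies
in $k'-1-\lambda$ of the $k$ possible blocks $\gamma$, and each such
$\gamma$ contains $0$ or $\lambda+1$ of these points. So the number of
blocks $\gamma$ meeting $\beta$ is
\[
\frac{(k'-1)(k'-1-\lambda)}{\lambda+1}.
\]
In lines 3 and 4 of Table~\ref{tab-designs}, where $k=k'=2\lambda+2$, this
is $k'-1$ out of $k'$; the one remaining block is $X\setminus\beta$. In
line 2 it is $10$ out of $16$. The orbits are therefore given by
$\beta\cap\gamma=\emptyset$ and by $|\beta\cap\gamma|=\lambda+1$. We obtain
lines 2 and 4 of Table~\ref{tab-flags} in the former situation, and lines 5
and 6 in the latter.
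\end{proof}

Propositions~\ref{prop-char}, \ref{prop-pairs} and \ref{prop-edges} together
prove Theorem~\ref{main}.

\begin{remark}\label{rem-end}
For any $4$-transitive group of degree $v+1\ge5$, the edge rule in line 3 of
Table~\ref{tab-pairs} defines a triple satisfying the hypotheses of
Theorem~\ref{main}, with $v=b$ and $t=v-2\ge2$. Every line of the tables
with $t\ge2$ names its groups. So the theorem implies the classification of
finite $4$-transitive groups, for which no proof avoiding the classification
of finite simple groups is known to us.
\end{remark}

\end{document}
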